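\documentclass[reqno]{amsart}
\usepackage{amsthm,amssymb}
\usepackage[margin=1.3in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\s}{\mathfrak S}

\title[Weak orders and symmetric chains]
{Weak orders and symmetric chains --\\ Compression, Expansion and Stabilization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bj\"orner asked whether the weak order of a finite Coxeter group is
Sperner. Gaetz and Gao proved the strong Sperner property for symmetric
groups and conjectured it in all types. We prove a stable form of the
conjecture, with a stronger conclusion. For every finite Coxeter group
$W$, the weak order of $W\times A_1^k$ has the normalized matching
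property and a symmetric chain decomposition once $k$ is large. The
bound on $k$ is polynomial in the largest rank of an irreducible factor
of $W$, and does not depend on the number of factors. Both properties
can fail when $k=0$. The proof is the same for all types. It does not
decide the conjecture for the groups $E_6$, $E_7$, $E_8$ themselves.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the existence of matchings between
consecutive ranks of the weak order of a finite Coxeter group. We study
a set for which Hall's condition is as far as possible from holding, and
we constrain it in two steps. A commutation relation between up and
down operators gives a compression under which the set is stable, and
stability reduces the problem to an isoperimetric inequality for order
ideals:
\begin{equation}\label{eq:plan}
\text{dual graded graphs}\longrightarrow\text{compressions}
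\longrightarrow\text{order ideals}.
\end{equation}

\subsection{Sperner properties}
All our posets are finite and graded, with a least and a greatest
element. We write $P_m$ for the set of elements of rank $m$, and
$\nabla A$ for the set of elements covering some element of $A$. The
poset $P$ is {\it strongly Sperner} if, for each $j$, no union of $j$
antichains is larger than the union of the $j$ largest ranks. It is
{\it Sperner} if this holds for $j=1$. It is {\it normal}, or has the
{\it normalized matching property}, if
\begin{equation}\label{eq:normal}
\frac{|A|}{|P_m|}\le\frac{|\nabla A|}{|P_{m+1}|}
\qquad\text{for all }A\subseteq P_m
\end{equation}
and all $m$ below the top rank. A {\it symmetric chain decomposition}
is a partition of $P$ into saturated chains, each symmetric about the
middle rank. Its existence implies the strong Sperner property. We refer
to \cite{E} for these notions.

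\subsection{The problem for weak order}
Stanley \cite{S80} deduced from the hard Lefschetz theorem that the
Bruhat order of a Weyl group is strongly Sperner. The weak order has the
same ranks and far fewer relations, and Bj\"orner \cite{Bj} asked
whether it is Sperner too. Gaetz and Gao \cite{GG} proved the strong
Sperner property for the symmetric groups by constructing an action of
$\mathfrak{sl}_2$. They conjectured it for all finite Coxeter groups,
noting that it holds for dihedral groups and, by computer, in rank at
most four. We know of no proof for $E_6$, $E_7$ or $E_8$.

The two stronger properties are false in general. The weak order of
$\s_4$ is not normal (see Section \ref{sec:ex}), and Leclerc \cite{Le}
showed that the weak order of $H_3$ has no symmetric chain
decomposition. Harman, Rosas, Troutman and Wu \cite{HRTW} recently
strengthened this by excluding an $\mathfrak{sl}_2$-action supported on
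its Hasse diagram.

\subsection{The stabilization theorem}
We show that all obstructions disappear in the presence of enough small
irreducible factors.

\begin{theorem}\label{thm:main}
Let $W$ be a finite Coxeter group with $k$ irreducible factors of rank
at most two. Suppose that
$$k\ge 7(n+1)N^2$$
for each of the remaining irreducible factors, where $n$ is the rank of
the factor and $N$ is its number of reflections. Then the weak order of
$W$ is normal, has a symmetric chain decomposition, and is strongly
Sperner.
\end{theorem}

In particular, for every finite Coxeter group $W$ the conjecture of
Gaetz and Gao holds for $W\times A_1^k$ when $k$ is large, and a single
value of $k$ serves for all powers of $W$. To our knowledge the first
two conclusions are new even when the large factors are symmetric
groups. The theorem is not a general fact about products with large
Boolean lattices, as we show in subsection \ref{ssec:nonformal}.

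\subsection{What remains open}
Theorem \ref{thm:main} falls short of the full conjecture, since it
says nothing about a single irreducible group of rank at least three.
For such a group we prove only a reduction: the Sperner property is
equivalent to the existence of one matching, at the middle rank
(Corollary \ref{cor:one}).

Sections \ref{sec:comp} and \ref{sec:ideal} treat the two arrows of
\eqref{eq:plan}. Section \ref{sec:hecke} contains the isoperimetric
inequality, and Section \ref{sec:proof} the proof of Theorem
\ref{thm:main}. We end with examples and with the reduction just
mentioned.

\section{From dual graded graphs to compressions}\label{sec:comp}

Let $(W,S)$ be a finite Coxeter system of rank $n=|S|\ge1$, with length
function $\ell$ and longest element $w_0$ of length $N$. We use the same
letter $W$ for the (right) weak order, whose cover relations are
$w\lessdot ws$ for $s\in S$ with $\ell(ws)=\ell(w)+1$. The following
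facts can be found in \cite{BB,Hu}. The weak order of a product is the
product of the weak orders. The map $w\mapsto w_0w$ reverses the order.
The rank generating polynomial of $W$ is a product of polynomials
$$[d]=1+x+\cdots+x^{d-1},$$
and each irreducible factor of $W$ contributes at least one $[2]$.
Finally, the sets of reflections $t$ with $\ell(tw)<\ell(w)$ and with
$\ell(tws)<\ell(ws)$ differ only in the element $wsw^{-1}$.

For $s\in S$ and a reflection $t$, define operators on $\R W$ by
$$
U_s w=\begin{cases}ws&\text{if }\ell(ws)=\ell(w)+1,\\0&\text{otherwise,}\end{cases}
\qquad
D_t w=\begin{cases}tw&\text{if }\ell(tw)=\ell(w)-1,\\0&\text{otherwise.}\end{cases}
$$
Thus $U_s$ moves up in weak order and $D_t$ moves down in Bruhat order.
The next lemma says that $D_tU_s-U_sD_t$ is a diagonal matrix. This is
the off-diagonal part of the relation defining dual graded graphs
\cite{F,S88}. For this pair of orders it is known, and it underlies the
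constructions of Lam and Shimozono \cite{LS} and of Gaetz and Gao
\cite{GG}. We include the proof.

\begin{lemma}\label{lem:commute}
If $tw\ne ws$, then $D_tU_sw=U_sD_tw$.
\end{lemma}
\begin{proof}
Each side is $tws$ or $0$, and both vanish unless $\ell(tws)=\ell(w)$.
Assume this equality. The left side is then nonzero exactly when
$\ell(tws)<\ell(ws)$. Since $\ell(tw)=\ell(tws)\pm1$, the right side is
nonzero exactly when $\ell(tw)<\ell(w)$. The two inequalities are
equivalent because $t\neq wsw^{-1}$.
\end{proof}

We shall not need the diagonal entries. One extra factor $\{0<1\}$ is
enough to absorb them, as follows. Let $Q$ be any poset and put
$P=W\times Q\times\{0<1\}$. For a reflection $t$, define a partial map
$\gamma_t$ from $P$ to itself by
$$\gamma_t(w,y,0)=(tw,y,1)\qquad\text{whenever }\ell(tw)=\ell(w)-1,$$
leaving it undefined elsewhere. It is injective and preserves rank.

\begin{lemma}\label{lem:exchange}
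Write $\gamma=\gamma_t$.
\begin{enumerate}
\item If $\gamma u$ is defined and $\gamma u\lessdot v'$, then either
$u\lessdot v'$, or $v'=\gamma v$ for some $v\gtrdot u$.
\item If $u\lessdot v$ and $\gamma v$ is defined, then either
$u\lessdot\gamma v$, or $\gamma u$ is defined and
$\gamma u\lessdot\gamma v$.
\end{enumerate}
\end{lemma}
\begin{proof}
In both parts $u$ has the form $(w,y,0)$, and the given cover does not
change the last coordinate. If it changes the coordinate in $Q$, the
second alternative clearly holds. Otherwise the element $v'$ in (1), or
$\gamma v$ in (2), equals $(tws,y,1)$ for some $s\in S$. If $tw=ws$,
this element is $(w,y,1)$, which covers $u$. If $tw\ne ws$, Lemma
\ref{lem:commute} gives the second alternative.
\end{proof}

For any poset $P$ and $A\subseteq P_m$, define the {\it deficiency}
$$\delta(A)=\frac{|A|}{|P_m|}-\frac{|\nabla A|}{|P_{m+1}|}.$$
Call $A$ {\it critical} if it maximizes $\delta$ among the subsets of
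$P_m$, and has the least cardinality among the maximizers. Condition
\eqref{eq:normal} holds at rank $m$ if and only if a critical set has
$\delta(A)\le0$.

\begin{proposition}\label{prop:stable}
Let $P=W\times Q\times\{0<1\}$ and let $A\subseteq P_m$ be critical. If
$u\in A$ and $\gamma_tu$ is defined, then $\gamma_tu\in A$.
\end{proposition}
\begin{proof}
Put $\gamma=\gamma_t$ and $C=\nabla A$. Let $A_0$ be the set of
$u\in A$ for which $\gamma u$ is defined and lies outside $A$. Let $C_0$
be the set of $v\in C$ for which $\gamma v$ is defined and lies outside
$C$. Consider
$$A^+=A\sqcup\gamma A_0,\qquad A^-=A\setminus A_0 .$$
By Lemma \ref{lem:exchange}(1) we have
$\nabla A^+\subseteq C\sqcup\gamma C_0$.

We claim that $\nabla A^-\subseteq C\setminus C_0$. Let $u\in A^-$ and
$u\lessdot v$, and suppose that $\gamma v$ is defined. By Lemma
\ref{lem:exchange}(2), $\gamma v$ covers $u$ or $\gamma u$. In the
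latter case $\gamma u\in A$, because $u\notin A_0$. So $\gamma v\in C$
in both cases, which proves the claim.

Since $\gamma$ is injective, it follows that
$$|A^+|+|A^-|=2|A|,\qquad|\nabla A^+|+|\nabla A^-|\le2|\nabla A|.$$
Hence $\delta(A^+)+\delta(A^-)\ge2\delta(A)$, and $A^-$ also maximizes
$\delta$. The minimality of $|A|$ gives $A_0=\emptyset$.
\end{proof}

\section{From compressions to order ideals}\label{sec:ideal}

We shall use two classical results; both are proved in \cite{E}.

\begin{theorem}[Harper \cite{Ha}; Hsieh and Kleitman \cite{HK}]\label{thm:product}
A product of normal posets with log-concave rank numbers is normal and
has log-concave rank numbers.
\end{theorem}

\begin{theorem}[Anderson; Griggs \cite{Gr}]\label{thm:scd}
A normal poset whose rank numbers are symmetric and unimodal has a
symmetric chain decomposition.
\end{theorem}

Let $R$ be a normal poset of rank $L$. Put $r_p=|R_p|$, with $r_p=0$
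for $p<0$ and for $p>L$. Let $P=W\times R$, and fix $m$ with
$0\le m<L$. The uniform measures on $P_m$ and $P_{m+1}$ project to the
probability measures
\begin{equation}\label{eq:munu}
\mu(w)=\frac{r_{m-\ell(w)}}{|P_m|},\qquad
\nu(w)=\frac{r_{m+1-\ell(w)}}{|P_{m+1}|}
\end{equation}
on $W$. For a subset $I\subseteq W$ write
$\partial I=\nabla I\setminus I$. If all elements of $I$ have length at
most $m$, put
$$A(I)=\{(w,z)\in P_m: w\in I\}.$$
Then $\nabla A(I)=\{(w,z)\in P_{m+1}:w\in I\cup\partial I\}$, so that
\begin{equation}\label{eq:defI}
\delta(A(I))=\mu(I)-\nu(I\cup\partial I).
\end{equation}
The following averaging argument is of a kind standard in the theory of
normal posets.

\begin{lemma}\label{lem:saturated}
Every critical subset of $P_m$ has the form $A(I)$.
\end{lemma}
\begin{proof}
Let $A$ be critical and let $A_w=\{z:(w,z)\in A\}$. Put
$\alpha(w)=|A_w|/r_{m-\ell(w)}$ if $\ell(w)\le m$, and $\alpha(w)=0$
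otherwise. The fiber of $\nabla A$ over $w$ contains $\nabla A_w$, and
it contains $A_v$ for each $v\lessdot w$. Since $R$ is normal, this
fiber has at least
$$r_{m+1-\ell(w)}\cdot\max\{\alpha(v): v=w\text{ or }v\lessdot w\}$$
elements. Setting $I_\theta=\{w:\alpha(w)\ge\theta\}$ for
$0<\theta\le1$, we obtain
$$\delta(A)\le\int_0^1\delta(A(I_\theta))\,d\theta .$$
The integrand never exceeds $\delta(A)$, and $I_\theta=I_1$ for all
$\theta$ close to $1$. Hence $A(I_1)$ maximizes $\delta$. As
$A(I_1)\subseteq A$, the two sets are equal.
\end{proof}

\begin{proposition}\label{prop:ideal}
Suppose that the rank generating polynomial of the normal poset $R$ is
a product of polynomials $[d]$, at least one of which is $[2]$. Then the
maximum of $\delta$ on the subsets of $P_m$ equals
$\mu(I)-\nu(I\cup\partial I)$ for some order ideal $I$ of $W$.
\end{proposition}
\begin{proof}
By Lemma \ref{lem:saturated} and \eqref{eq:defI}, the maximum depends on
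$R$ only through the numbers $r_p$. A product of chains is normal by
Theorem \ref{thm:product}. We may therefore assume that
$R=Q\times\{0<1\}$, where $Q$ is a product of chains and has rank $L-1$.

Let $A(I)$ be critical, let $w\in I$, and let $ws\lessdot w$. Since
$0\le m-\ell(w)\le L-1$, there is $y\in Q$ with $(w,y,0)\in A(I)$.
Proposition \ref{prop:stable}, applied with $t=wsw^{-1}$, gives
$(ws,y,1)\in A(I)$. Thus $ws\in I$.
\end{proof}

\section{Expansion of order ideals}\label{sec:hecke}

For $0<q\le1$ let $\mu_q$ be the Mallows measure, that is, the
probability measure on $W$ proportional to $q^{\ell(w)}$. For $q=1$ the
next lemma is the usual translation argument for Cayley graphs (see
\cite{BS}). For general $q$ we replace translation by multiplication in
the Hecke algebra, whose interpretation as a Markov chain is due to
Diaconis and Ram \cite{DR}.

\begin{lemma}\label{lem:iso}
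Let $I$ be an order ideal of $W$ and let
$E=W\setminus(I\cup\partial I)$. Then
$$\mu_q(I)\,\mu_q(E)\le(N-1)\,\mu_q(\partial I).$$
\end{lemma}
\begin{proof}
There is an associative algebra with basis $\{h_w\}_{w\in W}$ in which
$$
h_wh_s=\begin{cases}h_{ws}&\text{if }\ell(ws)>\ell(w),\\
(1-q)h_w+q\,h_{ws}&\text{if }\ell(ws)<\ell(w),\end{cases}
$$
and in which the same rule holds on the left \cite[Chapter 7]{Hu}. The
coefficients in this rule are nonnegative and sum to $1$. Let $\pi$ be
the probability measure proportional to $q^{-\ell(w)}$, and put
$\Pi=\sum_w\pi(w)h_w$. If $w\lessdot ws$, then
$(qh_w+h_{ws})h_s=qh_w+h_{ws}$. Hence $\Pi h_s=\Pi$, and in the same way
$h_s\Pi=\Pi$.

Choose $Y_0$ and $G$ independently with law $\pi$, and take a fixed
reduced word $s_1\cdots s_{\ell(G)}$ for $G$. For $1\le i\le\ell(G)$,
choose $Y_i$ according to the coefficients of $h_{Y_{i-1}}h_{s_i}$. For
$\ell(G)<i\le N$, put $Y_i=Y_{i-1}$. Since $\Pi h_s=\Pi$, every $Y_i$
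has law $\pi$. Given $Y_0=v$, the law of $Y_N$ is given by the
coefficients of $h_v\Pi=\Pi$. So $Y_N$ is independent of $Y_0$.

Now put $X_i=w_0Y_i$. Each $X_i$ has law $\mu_q$, and consecutive terms
are equal or adjacent in the Hasse diagram of $W$. With probability
$\mu_q(I)\mu_q(E)$ we have $X_0\in I$ and $X_N\in E$. In that event the
first term outside the ideal $I$ lies in $\partial I$, and its index is
between $1$ and $N-1$. A union bound completes the proof.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

We compare the measures \eqref{eq:munu} with a Mallows measure. For this
we need the ratios of consecutive rank numbers of $R$ to vary slowly.

\begin{lemma}\label{lem:flat}
Let $\sum_{p=0}^Lr_px^p$ be a product of polynomials $[d]$, at least $k$
of which are $[2]$. Put $\sigma_p=r_p/(r_p+r_{p+1})$ for
$-1\le p\le L$. Then $\sigma_{-1}=0$,
$$0\le\sigma_p-\sigma_{p-1}\le\frac1{k+1}\qquad(0\le p\le L),$$
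and $\sigma_p\le\frac12$ whenever $2p+1\le L$.
\end{lemma}
\begin{proof}
The sequence $r_0,\dots,r_L$ is positive, symmetric and log-concave.
This gives the lower bound and the last assertion. For the upper bound,
write the polynomial as $(1+x)^k\sum_if_ix^i$ with $f_i\ge0$, and put
$\beta_j=\binom{k+1}{j}$. Then
$$r_p+r_{p+1}=\sum_if_i\,\beta_{p+1-i},\qquad
(k+1)\,r_p=\sum_i(p+1-i)f_i\,\beta_{p+1-i}.$$
Hence $(k+1)\sigma_p=p+1-M_p$, where $M_p$ is the mean of $i$ with
respect to the weights $f_i\beta_{p+1-i}$. By log-concavity of the
binomial coefficients,
$$\sum_{i<j}(j-i)f_if_j
\bigl(\beta_{p+1-j}\beta_{p-i}-\beta_{p+1-i}\beta_{p-j}\bigr)\ge0 .$$
This sum is a positive multiple of $M_p-M_{p-1}$, and the upper bound
follows.
\end{proof}

\begin{proposition}\label{prop:step}
Let $W$ be a finite Coxeter group of rank $n\ge1$ with $N$ reflections.
Let $R$ be a normal poset whose rank generating polynomial is a product
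of polynomials $[d]$, at least $k$ of which are $[2]$. If
$k\ge7(n+1)N^2$, then $P=W\times R$ is normal.
\end{proposition}
\begin{proof}
Let $L\ge k$ be the rank of $R$. We first reduce to the lower half of
$P$. If \eqref{eq:normal} holds at rank $m$, then so does the analogous
inequality for the lower shadow of any $B\subseteq P_{m+1}$: apply
\eqref{eq:normal} to the complement of that shadow. In particular the
dual poset $R^*$ is normal. It has the same rank numbers as $R$, and the
dual of $P$ is isomorphic to $W\times R^*$. So it suffices to prove
\eqref{eq:normal}, for every $R$ as in the statement, when
\begin{equation}\label{eq:half}
2m+1\le L+N .
\end{equation}

Since $L\ge N$, we then have $m<L$. By Proposition \ref{prop:ideal} it
is enough to show that $\mu(I)\le\nu(I\cup\partial I)$ for every
nonempty order ideal $I$ of $W$. With
$E=W\setminus(I\cup\partial I)$, this is the inequality
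\begin{equation}\label{eq:goal}
\nu(E)\le\mu(E)+\mu(\partial I).
\end{equation}
Let $\sigma_p$ be as in Lemma \ref{lem:flat}.

\smallskip
\noindent{\it Case 1: $\sigma_m\le1/(n+1)$.}
Here $r_{p+1}\ge nr_p$ for all $p\le m$, so $|P_{m+1}|\ge n|P_m|$. The
identity lies in $I$. Hence every $w\in E$ covers some element $w^-$,
and $w^-\notin I$ by the definition of $E$. An element of $W$ has at
most $n$ upper covers, so
$$\sum_{w\in E}r_{m+1-\ell(w)}=\sum_{w\in E}r_{m-\ell(w^-)}
\le n\sum_{v\notin I}r_{m-\ell(v)} .$$
Dividing by $|P_{m+1}|$ gives \eqref{eq:goal}.

\smallskip
\noindent{\it Case 2: $\sigma_m>1/(n+1)$.}
Lemma \ref{lem:flat} gives $m+1\ge(k+1)\sigma_m>7N^2$, so $m\ge N$. It
also gives $\sigma_m-\sigma_{m-N}\le N/(k+1)$ and, by \eqref{eq:half},
$\sigma_{m-N}\le\frac12$. Therefore
$$(k+1)\sigma_{m-N}\ge7N^2-N\ge6N^2,\qquad
(k+1)(1-\sigma_m)\ge\frac{k+1}2-N\ge6N^2 .$$
For $0\le j\le N$ put
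$$q_j=\frac{r_{m-j}}{r_{m+1-j}}=\frac{\sigma_{m-j}}{1-\sigma_{m-j}} .$$
These numbers decrease weakly with $j$, and $q:=q_N$ lies in $(0,1]$.
The preceding estimates show that
\begin{equation}\label{eq:lambda}
\lambda:=\frac{q_0}{q_N}
=\frac{\sigma_m}{\sigma_{m-N}}\cdot\frac{1-\sigma_{m-N}}{1-\sigma_m}
\le\Bigl(1+\frac1{6N}\Bigr)^2\le e^{1/(3N)} .
\end{equation}

The density $f(w)=\nu(w)/\mu(w)$ is proportional to $1/q_{\ell(w)}$.
Thus $\max f\le\lambda\min f$, and $\min f\le1$. It follows that
\begin{equation}\label{eq:cov}
\nu(E)-\mu(E)=\sum_{w\in E,\ v\notin E}\mu(w)\mu(v)\bigl(f(w)-f(v)\bigr)
\le(\lambda-1)\,\mu(E)\bigl(\mu(I)+\mu(\partial I)\bigr).
\end{equation}

The density $g(w)=\mu(w)/\mu_q(w)$ is proportional to
$\prod_{j=1}^{\ell(w)}(q_j/q)$. Thus $\max g\le\lambda^N\min g$, and
$\min g\le1$. Lemma \ref{lem:iso} now gives
\begin{equation}\label{eq:isomu}
\mu(I)\mu(E)\le\frac{(\max g)^2}{\min g}\,(N-1)\,\mu(\partial I)
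\le\lambda^{2N}(N-1)\,\mu(\partial I).
\end{equation}
By \eqref{eq:lambda} we have $N(\lambda-1)\le\frac13e^{1/3}$ and
$\lambda^{2N}\le e^{2/3}$. Combining \eqref{eq:cov} and
\eqref{eq:isomu}, we obtain
$$\nu(E)-\mu(E)\le N(\lambda-1)\lambda^{2N}\mu(\partial I)
\le\frac e3\,\mu(\partial I)\le\mu(\partial I),$$
which is \eqref{eq:goal}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Write $W=W^{(0)}\times W^{(1)}\times\cdots\times W^{(c)}$, where
$W^{(0)}$ is the product of the $k$ factors of rank at most two, and the
other $W^{(i)}$ are irreducible. The weak order of $A_1$ is a chain, and
that of a dihedral group consists of two chains of equal length joined
at their ends. These posets are normal and have log-concave rank
numbers. So $W^{(0)}$ is normal by Theorem \ref{thm:product}.

Suppose that $R=W^{(0)}\times\cdots\times W^{(i-1)}$ is normal. Its rank
generating polynomial is a product of polynomials $[d]$, at least $k$ of
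which are $[2]$. By Proposition \ref{prop:step}, $W^{(i)}\times R$ is
normal. By induction $W$ is normal. Its rank numbers are symmetric and
unimodal, so Theorem \ref{thm:scd} provides a symmetric chain
decomposition, and the strong Sperner property follows.
\end{proof}

\begin{remark}
The class of rank-symmetric, rank-unimodal, strongly Sperner posets is
closed under products \cite{PSS}. So if one only wants the strong
Sperner property, the inequality in Theorem \ref{thm:main} need not be
imposed on factors already known to have it. By \cite{GG}, this applies
to all factors of type $A$.
\end{remark}

\section{Examples}\label{sec:ex}

The table lists the bound of Theorem \ref{thm:main} for five groups. We
have made no attempt to optimize it.

\begin{center}
\begin{tabular}{|c|c|c|r|l|}
\hline
Factor & $n$ & $N$ & $7(n+1)N^2$ & The factor by itself\\
\hline\hline
$\s_4$ & 3 & 6 & 1008 & not normal\\ \hline
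$H_3$ & 3 & 15 & 6300 & no symmetric chain decomposition\\ \hline
$E_6$ & 6 & 36 & 63504 & Sperner property not decided here\\ \hline
$E_7$ & 7 & 63 & 222264 & Sperner property not decided here\\ \hline
$E_8$ & 8 & 120 & 907200 & Sperner property not decided here\\ \hline
\end{tabular}
\end{center}

\subsection{Factors of bounded rank}
An irreducible group of rank between $3$ and $8$ has at most $120$
reflections. Hence, if $W$ is a product of any number of irreducible
groups of rank at most $8$, then $W\times A_1^k$ is normal and has a
symmetric chain decomposition for every $k\ge907200$. This includes all
products of exceptional groups. The factors $A_1$ may account for an
arbitrarily small proportion of the rank.

\subsection{Stabilization is needed}
The weak order of $\s_4$ has rank numbers $1,3,5,6,5,3,1$. The set
$\{s_1,s_3\}$ has only the three upper covers $s_1s_2$, $s_1s_3$ and
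$s_3s_2$. Since $\frac35<\frac23$, this poset is not normal. Together
with Leclerc's theorem on $H_3$, this shows that the hypothesis of
Theorem \ref{thm:main} cannot be dropped from either of its first two
conclusions.

\subsection{Stabilization is not automatic}\label{ssec:nonformal}
Let $P$ be the poset of rank $3$ with atoms $a_1,\dots,a_4,b$, coatoms
$c,d_1,\dots,d_4$, and covers $a_i\lessdot c$ and $b\lessdot d_i$
between them. It is self-dual, with rank numbers $1,5,5,1$. We claim
that its product with the Boolean lattice of rank $2h$ is not Sperner
for any $h\ge0$.

Define $\phi$ on $P$ by $\phi(\hat0)=0$, $\phi(b)=1$,
$\phi(a_i)=\phi(d_i)=2$, $\phi(c)=3$ and $\phi(\hat1)=4$. This function
is strictly increasing, so the pairs $(u,X)$ with $\phi(u)+|X|=h+2$ form
an antichain. With $B_j=\binom{2h}{h+j}$, the antichain has
$8B_0+2B_1+2B_2$ elements, while the largest rank has $5B_0+6B_1+B_2$.
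The difference is
$$3(B_0-B_1)-(B_1-B_2)=\frac{3B_0}{h+1}-\frac{3B_1}{h+2}>0 .$$

\section{Further directions}

\subsection{One matching suffices}
Without an extra factor, the maps $\gamma_t$ are not available. Left
multiplication by a simple reflection still compares consecutive ranks.
Let $W_m$ be the set of elements of length $m$, and for $0\le m\le N$
put
$$\varepsilon_m=\min\bigl\{|\nabla A|/|A| :
\emptyset\ne A\subseteq W_m\bigr\}.$$

\begin{theorem}\label{thm:mono}
For every finite Coxeter group,
$\varepsilon_0\ge\varepsilon_1\ge\cdots\ge\varepsilon_N$.
\end{theorem}
\begin{proof}
Let $m<N$, and let $A\subseteq W_m$ attain $\varepsilon_m$. Choose
$s\in S$ with $\ell(sw)>\ell(w)$ for some $w\in A$. The set
$Z=\{w:\ell(sw)<\ell(w)\}$ is an upper set of the weak order, and
$A'=A\setminus Z$ is nonempty. We have
$$|\nabla A\cap Z|\ge|\nabla(A\cap Z)|\ge\varepsilon_m|A\cap Z|,$$
and therefore $|\nabla A\setminus Z|\le\varepsilon_m|A'|$.

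Now $sA'\subseteq W_{m+1}$. Suppose that $sws'$ covers $sw$, where
$w\in A'$ and $s'\in S$. Then $\ell(sws')=m+2$, which forces
$\ell(ws')=m+1$ and $ws'\in\nabla A\setminus Z$. Hence
$|\nabla(sA')|\le\varepsilon_m|sA'|$.
\end{proof}

\begin{cor}\label{cor:one}
Let $m=\lceil N/2\rceil-1$. The weak order of $W$ is Sperner if and only
if there is an injection $W_m\to W_{m+1}$ sending each element to one of
its upper covers.
\end{cor}
\begin{proof}
By Hall's theorem, the injection exists exactly when
$\varepsilon_m\ge1$. In that case Theorem \ref{thm:mono} gives such
injections at all lower ranks. The map $w\mapsto w_0w$ then gives
downward injections from all ranks above $m+1$. Together they partition
$W$ into $|W_{m+1}|$ chains, so $W$ is Sperner. Conversely, suppose that
$A\subseteq W_m$ has $|\nabla A|<|A|$. Then
$A\cup(W_{m+1}\setminus\nabla A)$ is an antichain larger than $W_{m+1}$,
which is a largest rank.
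\end{proof}

\subsection{The size of the stabilizing factor}
Let $k(W)$ be the least $k$ for which $W\times A_1^k$ is normal. Theorem
\ref{thm:main} shows that $k(W)$ is finite, and that
$k(\s_n)=O(n^5)$. We do not know whether $k(W)$ is bounded by an
absolute constant. We also do not know whether every $W$ has a power
whose weak order is normal. By Theorem \ref{thm:product} and Proposition
\ref{prop:step}, one normal power would force all sufficiently high
powers to be normal.

\end{document}
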